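\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.5in,textheight=9in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem,microtype}
\usepackage{hyperref}

\hypersetup{hidelinks,
 pdftitle={Undecidability of Fourier frames for self-affine measures}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
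\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt,topsep=5pt}
\allowdisplaybreaks[1]

\title[Undecidability of Fourier frames]{Undecidability of Fourier frames for self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu$ be the equal-weight self-affine measure associated with an
expanding integer matrix $M$ and a finite set $\mathscr D$ of integer
digits. We prove that no algorithm can decide whether $\mu$ admits a
Fourier frame or, equivalently, a frame measure. This is already true in
the plane, for strongly separated Bedford--McMullen carpets with
$M=\diag(q,q^2)$. The proof rests on two criteria for digit sets that
consist of subset sums: an explicit construction of frame measures and a
parity obstruction. The construction also gives singular nonspectral
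self-affine measures with Fourier frames, even with two digits. The
obstruction also excludes frame measures for every Bernoulli convolution
whose contraction ratio is a quadratic unit.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Borel probability measure $\nu$ on $\R^d$ with compact support.
Put
\[
 e_\lambda(x)=\ee^{2\pi i\langle\lambda,x\rangle},\qquad
 \widehat{f\nu}(\lambda)=\int f\,\overline{e_\lambda}\,d\nu
 \qquad(f\in L^2(\nu),\ \lambda\in\R^d).
\]
Following Dutkay, Han and Weber \cite{DHW}, we say that a positive Borel
measure $\Gamma$ on $\R^d$ is a \emph{frame measure} for $\nu$, with
bounds $0<A\le C<\infty$, if
\begin{equation}\label{eq:frame}
 A\|f\|_{L^2(\nu)}^2
 \le\mathcal E_\Gamma(f):=\int_{\R^d}|\widehat{f\nu}(\lambda)|^2\,d\Gamma(\lambda)
 \le C\|f\|_{L^2(\nu)}^2
 \qquad(f\in L^2(\nu)).
\end{equation}
The measure $\nu$ admits a \emph{Fourier frame} if $\Gamma$ can be taken
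to be the counting measure of a set $\Lambda\subset\R^d$. These two
existence properties are equivalent; see Lemma~\ref{lem:discretization}.
If $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\nu)$,
we call $\nu$ \emph{spectral} and $\Lambda$ a \emph{spectrum}.

Let $M$ be an expanding $d\times d$ matrix, so that all its eigenvalues lie
outside the closed unit disc, and let $\mathscr D\subset\R^d$ have $N\ge2$
elements. The uniform self-affine measure $\mu=\mu_{M,\mathscr D}$ is the
unique probability measure with
\[
 \mu=\frac1N\sum_{a\in\mathscr D}(S_a)_\#\mu,
 \qquad S_a(x)=M^{-1}(x+a).
\]
We write $K=\supp\mu$. The system is \emph{strongly separated} if the sets
$S_a(K)$ are pairwise disjoint.

Jorgensen and Pedersen \cite{JP} found the first singular spectral measures
in this class, and Dutkay, Haussermann and Lai \cite{DHL} proved that every
Hadamard triple generates a spectral measure. Strichartz \cite{Strichartz}
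asked whether the middle-third Cantor measure, which is not spectral, has a
Fourier frame. Dutkay and Lai \cite[Question~2]{DL} posed the same question
for nonspectral self-affine measures in general. Lai and Wang
\cite{LaiWang} constructed nonspectral Moran measures with Fourier frames,
using digit sets and ratios that change with the level.

Strichartz's question was answered in the negative by de Dios Pont, Liehr
and Taylor \cite{PLT} and by Fu, Song and Wang \cite{FSW}. Their obstruction
was extended to consecutive digits in \cite[Theorem~1.1]{FW} and
\cite[Theorem~1.4]{WT1}. A different obstruction comes from overlaps.
Building on \cite{WT1,Wang26}, Z.~Wang and Tang
\cite[Theorem~1.1]{WT2} proved that $\mu_{M,\mathscr D}$ has no frame
measure if the conditional entropy $H$ of the first digit, given the point,
is positive. They deduced that there is no frame measure when
$N>|\det M|$, and for integer data they characterized existence when
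$N=|\det M|$ \cite[Corollary~1.2 and Theorem~1.3]{WT2}. Their paper closes
by pointing to the case $N<|\det M|$, $H=0$, in which no criterion for the
existence of a frame measure is known.

We show that this remaining problem has no algorithmic solution, even for
diagonal integer matrices in the plane. The attractors in the following
theorem are carpets of the type introduced by Bedford \cite{Bedford} and
McMullen \cite{McMullen}.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a Turing machine $\mathfrak M$, produces
a power $q$ of $3$ and a set
\[
 \mathscr D\subset\{0,\ldots,q-1\}\times\{0,\ldots,q^2-1\}
\]
such that the system with matrix $M=\diag(q,q^2)$ and digit set
$\mathscr D$ is strongly separated and the following conditions are
equivalent.
\begin{enumerate}
\item The measure $\mu_{M,\mathscr D}$ admits a Fourier frame.
\item The measure $\mu_{M,\mathscr D}$ admits a frame measure.
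\item The machine $\mathfrak M$, started on a blank tape, never halts.
\end{enumerate}
\end{theorem}

All these measures have $H=0$ and $N<|\det M|$, and none of them is
spectral (Proposition~\ref{prop:nonspectral}).

\begin{corollary}\label{cor:undecidable}
Fix $d\ge2$. Among the pairs $(M,\mathscr D)$ consisting of an expanding
integer $d\times d$ matrix and a finite set $\mathscr D\subset\Z^d$, those
for which $\mu_{M,\mathscr D}$ admits a Fourier frame do not form a
recursively enumerable set. In particular, the existence of a Fourier frame
is undecidable. Moreover, if \textup{ZFC} is consistent, then there is an
explicitly computable carpet whose uniform measure admits a Fourier frame,
although this cannot be proved in \textup{ZFC}.
\end{corollary}

A Hadamard triple is a finite certificate for the existence of a Fourier
frame. By Corollary~\ref{cor:undecidable}, every system of mechanically
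checkable finite certificates misses some carpets that have Fourier frames.

The reduction requires both a way to construct frames and a way to exclude
them. We obtain these for the following digit sets. Let $(v_l)_{l\in L}$ be
a nonempty finite family in $\R^d$ whose $2^{\#L}$ subset sums are
distinct. We call
\begin{equation}\label{eq:binary}
 \mathscr D=\Bigl\{\sum_{l\in L}x_lv_l:x\in\{0,1\}^L\Bigr\}
\end{equation}
the \emph{binary digit set} generated by this family. Put
$\mathcal I=\{0,1,2,\ldots\}\times L$. For $l\in L$, a
\emph{relation along $v_l$} is a nonzero finitely supported array
$\eps\in\{-1,0,1\}^{\mathcal I}$ such that
\begin{equation}\label{eq:relation}
 \eps_{0,l}=0
 \qquad\text{and}\qquad
 \sum_{(k,i)\in\mathcal I}\eps_{k,i}M^kv_i=mv_l
 \quad\text{for some }m\in\Z.
\end{equation}
The relation is \emph{odd} if $m$ is odd. One may think of a relation as an
exact overlap that becomes visible only modulo $\Z v_l$.

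\begin{theorem}\label{thm:existence}
Let $M$ be an expanding integer matrix, and let $\mathscr D$ be the binary
digit set generated by vectors $v_l\in\Z^d$. Suppose that
$(K-K)\cap\Z^d=\{0\}$ and that there is no relation along any $v_l$.
Then $\mu_{M,\mathscr D}$ admits a Fourier frame.
\end{theorem}

The proof gives an explicit frame measure \eqref{eq:Gamma}. Apart from an
atom at the origin, it is carried by hyperplanes on which $\widehat\mu$
vanishes. The theorem applies, for instance, to $M=\diag(3,5)$ and
$\mathscr D=\{(0,0),(1,1)\}$. This singular measure has a Fourier frame,
although it is not spectral and neither of its coordinate projections has a
frame measure (Example~\ref{ex:diagonal}). The plan of treating one
martingale difference space at a time is described in
\cite[Section~1]{PLT}, where it is shown to fail for the middle-third
Cantor measure. It succeeds here because the frequencies can move inside a
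hyperplane.

\begin{theorem}\label{thm:obstruction}
Let $M$ be a real expanding matrix, and let $\mathscr D$ be the binary digit
set generated by vectors $v_l\in\R^d$. Suppose that, for some $l\in L$,
there are odd relations along $v_l$ with pairwise disjoint supports
$J_1,J_2,\ldots$ such that $\sum_r2^{-\#J_r}=\infty$.
Then $\mu_{M,\mathscr D}$ admits no frame measure.
\end{theorem}

For $d=1$, $\mathscr D=\{0,1\}$ and an odd integer $M\ge3$, each power
$M^k$ with $k\ge1$ is an odd relation with a single term. Thus
Theorem~\ref{thm:obstruction} contains \cite[Theorem~1.1]{PLT}. As in
\cite{PLT,FSW,FW}, the proof tests the frame inequalities on functions of
deep digits and applies dominated convergence to the finite measure
$|\widehat\mu|^2\,d\Gamma$. We replace the pointwise estimates of those
papers by a weak limit. This gives a finite-dimensional necessary condition
(Proposition~\ref{prop:necessary}), which has a further consequence on the
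line.

\begin{corollary}\label{cor:units}
Let $\theta>1$, and suppose that some positive integer power of $\theta$ is
a unit of a real quadratic field. Then the Bernoulli convolution
$\mu_{\theta,\{0,1\}}$ admits no frame measure.
\end{corollary}

Examples are the Cantor measures with $\theta=1+\sqrt2$ and
$\theta=(3+\sqrt5)/2$. In the separated range, the obstructions of
\cite{PLT,FSW,FW,WT1} all require some power of $\theta$ to be rational.

Undecidability results for self-affine \emph{sets} go back to Dube
\cite{Dube}, who treated intersection with a line segment. Jolivet and Kari
\cite{JK} treated the empty interior problem for graph-directed systems.
Both papers encode Post's correspondence problem in maps with different
linear parts. We borrow from them the idea of reading the two coordinates
as tapes that move at different speeds. With a common matrix, however, the
ratio of the speeds is fixed. For $M=\diag(q,q^2)$, a relation compares the
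digits at level $k$ with those near level $2k$. We therefore draw
computations on a binary tree, in the spirit of Robinson's work on tilings
of the hyperbolic plane \cite{Robinson}. A halting computation can be drawn
in infinitely many disjoint places, and Theorem~\ref{thm:obstruction}
applies. If there is no halting computation, then there is no relation at
all, and Theorem~\ref{thm:existence} applies.

Section~\ref{sec:prelim} collects facts about the coding, discretization
and Poisson summation. Section~\ref{sec:existence} proves
Theorem~\ref{thm:existence}, and Section~\ref{sec:obstruction} proves
Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:units}.
Section~\ref{sec:reduction} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:undecidable}. Section~\ref{sec:examples} treats
nonspectrality and gives examples.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $\mathscr D$ is the binary digit set
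\eqref{eq:binary}, $p=\#L$, $N=2^p$ and $\mu=\mu_{M,\mathscr D}$.
Since the subset sums are distinct, every $v_l$ is nonzero. We write $M^*$
for the transpose of $M$ and $\|\cdot\|_2$ for the norm of $L^2(\R^d)$.

\subsection{The coding}

Let $\PP$ be the law of independent fair bits $\omega_{j,l}$, where $j\ge1$
and $l\in L$. Then $\mu$ is the distribution of
\[
 X=\sum_{j\ge1}\sum_{l\in L}\omega_{j,l}M^{-j}v_l.
\]
A \emph{word} of length $n$ is a sequence $u=(u_1,\ldots,u_n)$ of letters
$u_j=(u_{j,l})_{l\in L}\in\{0,1\}^L$. We put
\begin{equation}\label{eq:words}
 b_u=\sum_{k=0}^{n-1}\sum_{l\in L}u_{n-k,l}M^kv_l,
 \qquad S_u(x)=M^{-n}(x+b_u).
\end{equation}
Thus $\mu=N^{-n}\sum_{|u|=n}(S_u)_\#\mu$. Moreover,
$M^nX=b_{\omega|_n}+X_n$, where $X_n$ depends only on the bits
$\omega_{j,l}$ with $j>n$.

\begin{lemma}\label{lem:coding}
Suppose that the system is strongly separated or that $\mu$ admits a frame
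measure. Then $f\mapsto f\circ X$ is a unitary map from $L^2(\mu)$ onto
$L^2(\PP)$.
\end{lemma}

\begin{proof}
The map is an isometry, so it suffices to show that every bit is almost
surely a Borel function of $X$. Under strong separation, $X$ determines all
the bits. If $\mu$ admits a frame measure, then
$H(\omega_1,\ldots,\omega_n\mid X)=0$ for every $n$, by
\cite[Theorem~1.1 and Proposition~2.2]{WT2}, and the same conclusion holds
almost surely.
\end{proof}

Only the strongly separated case is needed for Theorem~\ref{thm:main}.

\subsection{Frame measures and Fourier frames}

The discretization theorem of Freeman and Speegle \cite{FS} states that if
$(\Psi(t))_{t\in Y}$ is a norm-bounded continuous frame for a separable
Hilbert space with respect to a $\sigma$-finite measure on a space $Y$ with
measurable points, then there is a sequence $(t_j)$ in $Y$, possibly with
repetitions, such that $(\Psi(t_j))_j$ is a frame. It has the following
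consequence.

\begin{lemma}\label{lem:discretization}
A compactly supported probability measure $\nu$ admits a frame measure if
and only if it admits a Fourier frame.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a frame measure. Since $|\widehat\nu|\ge1/2$ near the
origin, the upper bound in \eqref{eq:frame} for $f=e_\lambda$ shows that
$\Gamma$ is locally finite. The discretization theorem gives a frame
$(e_{\lambda_j})_j$, with upper bound $C'$, say. Testing on $e_\lambda$
shows that no frequency $\lambda$ occurs more than $C'$ times. Deleting
repetitions therefore divides the lower bound by at most $C'$. The converse
is immediate.
\end{proof}

Translating $\mathscr D$ translates $\mu$. This affects neither strong
separation nor the existence of frames or spectra.

\subsection{Integration over parallel hyperplanes}

For $v\in\R^d\setminus\{0\}$, let $\sigma_v$ be $\|v\|^{-1}$ times the
$(d-1)$-dimensional Lebesgue measure on the union of hyperplanes
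\[
 \{\xi\in\R^d:\langle\xi,v\rangle\in\tfrac12+\Z\}.
\]

\begin{lemma}\label{lem:poisson}
For every $\varphi\in C_c^\infty(\R^d)$,
\[
 \int|\widehat\varphi|^2\,d\sigma_v
 =\sum_{m\in\Z}(-1)^m\int_{\R^d}\varphi(x+mv)\overline{\varphi(x)}\,dx.
\]
\end{lemma}

\begin{proof}
Let $G(s)$ be $\|v\|^{-1}$ times the integral of $|\widehat\varphi|^2$ over
the hyperplane $\langle\xi,v\rangle=s$. Then $G$ is a Schwartz function on
$\R$. By the theorems of Fubini and Plancherel,
\[
 \widehat G(-m)
 =\int_{\R^d}|\widehat\varphi(\xi)|^2\ee^{2\pi im\langle\xi,v\rangle}\,d\xi
 =\int_{\R^d}\varphi(x+mv)\overline{\varphi(x)}\,dx.
\]
The assertion is now the Poisson formula
$\sum_nG(n+\frac12)=\sum_m(-1)^m\widehat G(-m)$.
\end{proof}

\section{The frame construction}\label{sec:existence}

In this section we assume the hypotheses of Theorem~\ref{thm:existence}.
The integer translates of $K$ are pairwise disjoint, so the system is
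strongly separated.

\subsection{A smoothing operator}

Since $K$ is compact, there is $r>0$ such that the integer translates of
$U=K+\overline{B(0,r)}$ are pairwise disjoint. In particular, $U$ has
Lebesgue measure at most one. Fix $\chi\in C_c^\infty(B(0,r))$ with
$\int\chi=1$, and define
\[
 Tg(x)=\int\chi(x-y)g(y)\,d\mu(y)\qquad(g\in L^2(\mu)).
\]
The function $Tg$ is smooth and supported in $U$, and
$\widehat{Tg}=\widehat\chi\,\widehat{g\mu}$.

Let $\E_n$ be the conditional expectation in $L^2(\mu)$ with respect to the
partition $\{S_u(K):|u|=n\}$. Put $\Delta_0=\E_0$ and
$\Delta_n=\E_n-\E_{n-1}$ for $n\ge1$. Every $g\in L^2(\mu)$ is the
orthogonal sum of the functions $\Delta_ng$.

\begin{lemma}\label{lem:smoothing}
There are $C_0>0$ and $0<\kappa<1$ such that
\[
 \Bigl|\int g\,d\mu\Bigr|\le\|Tg\|_2
 \le C_0\sum_{k\ge0}\kappa^k\|\Delta_kg\|_{L^2(\mu)}
 \qquad(g\in L^2(\mu)).
\]
\end{lemma}

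\begin{proof}
We have $\int g\,d\mu=\int_UTg\,dx$, so the first inequality follows from
the Cauchy--Schwarz inequality.

Put $\chi_y=\chi(\cdot-y)$. The map $y\mapsto\chi_y$ is bounded and
Lipschitz from $\R^d$ to $L^2(\R^d)$, and $Tg=\int\chi_y\,g(y)\,d\mu(y)$.
Hence $T$ is a bounded operator. Since $M$ is expanding, there are $C_1>0$
and $0<\kappa<1$ such that $S_u(K)$ has diameter at most $C_1\kappa^k$
whenever $|u|=k-1$. Choose $y_u\in S_u(K)$. For $k\ge1$, the function
$\Delta_kg$ has integral zero over each of these sets. Therefore
\[
 T\Delta_kg=\sum_{|u|=k-1}\int_{S_u(K)}
 (\chi_y-\chi_{y_u})\,\Delta_kg(y)\,d\mu(y).
\]
It follows that $\|T\Delta_kg\|_2\le C_0\kappa^k\|\Delta_kg\|_{L^2(\mu)}$
for all $k\ge0$ and a suitable $C_0$. Summing over $k$ proves the second
inequality.
\end{proof}

\subsection{The energy identity}

For $n\ge1$ and $l\in L$, define
\[
 \Gamma_{n,l}=N^n\bigl((M^*)^n\bigr)_\#\bigl(|\widehat\chi|^2\sigma_{v_l}\bigr).
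\]
For $f\in L^2(\mu)$ and a word $u$ of length $n$, put $f_u=f\circ S_u$.
Let $u^l$ be the word obtained from $u$ by changing the single bit
$u_{n,l}$.

\begin{proposition}\label{prop:energy}
For every $f\in L^2(\mu)$, $n\ge1$ and $l\in L$,
\begin{equation}\label{eq:energy}
 \mathcal E_{\Gamma_{n,l}}(f)
 =\frac1{2N^n}\sum_{|u|=n}\|T(f_u-f_{u^l})\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varphi(x)=\sum_{|u|=n}Tf_u(x-b_u)$. By \eqref{eq:words},
\[
 \widehat{f\mu}\bigl((M^*)^n\xi\bigr)
 =N^{-n}\sum_{|u|=n}\ee^{-2\pi i\langle\xi,b_u\rangle}\widehat{f_u\mu}(\xi).
\]
Multiplying by $\widehat\chi(\xi)$ turns the right-hand side into
$N^{-n}\widehat\varphi(\xi)$. Hence
$\mathcal E_{\Gamma_{n,l}}(f)=N^{-n}\int|\widehat\varphi|^2\,d\sigma_{v_l}$.
The vectors $b_u$ and $v_l$ are integral, each $Tf_u$ is supported in $U$,
and distinct integer translates of $U$ are disjoint. Thus
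Lemma~\ref{lem:poisson} gives
\[
 \mathcal E_{\Gamma_{n,l}}(f)
 =N^{-n}\sum_{m\in\Z}(-1)^m
 \sum_{\substack{|u|=|w|=n\\ b_u-b_w=mv_l}}\langle Tf_u,Tf_w\rangle.
\]

Suppose that $b_u-b_w=mv_l$. Put $\eps_{k,i}=u_{n-k,i}-w_{n-k,i}$ for
$k<n$ and $(k,i)\ne(0,l)$, and let all other entries of $\eps$ be zero.
Then $\eps$ satisfies \eqref{eq:relation} with the integer
$m-(u_{n,l}-w_{n,l})$. Since there is no relation along $v_l$, we have
$\eps=0$ and $m=u_{n,l}-w_{n,l}$. Thus the only terms are those with $w=u$,
for which $m=0$, and those with $w=u^l$, for which $m$ is odd.
Consequently,
\[
 \mathcal E_{\Gamma_{n,l}}(f)
 =N^{-n}\sum_{|u|=n}\bigl(\|Tf_u\|_2^2-\langle Tf_u,Tf_{u^l}\rangle\bigr).
\]
This is \eqref{eq:energy}, because $u\mapsto u^l$ is an involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:discretization}, it suffices to show that
\begin{equation}\label{eq:Gamma}
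 \Gamma=\delta_0+\sum_{n\ge1}\sum_{l\in L}\Gamma_{n,l}
\end{equation}
is a frame measure. Fix $f\in L^2(\mu)$, and write $\|\cdot\|$ for the norm
of $L^2(\mu)$. The atom at the origin contributes $\|\Delta_0f\|^2$ to
$\mathcal E_\Gamma(f)$.

We first prove the lower bound. Let $h$ be a function on $\{0,1\}^L$ with
mean $h_0$, and let $x^l$ denote $x$ with its $l$-th bit changed. Expansion
in characters gives
\begin{equation}\label{eq:poincare}
 \sum_{l\in L}\sum_x|h(x)-h(x^l)|^2\ge4\sum_x|h(x)-h_0|^2,
\end{equation}
since every nontrivial character changes sign under at least one of the
maps $x\mapsto x^l$. The value of $\E_nf$ on $S_u(K)$ is $\int f_u\,d\mu$.
We apply \eqref{eq:poincare} to this value as a function of the last letter
of $u$, and sum over the first $n-1$ letters. Together with
\eqref{eq:energy} and Lemma~\ref{lem:smoothing}, this gives
\[
 \sum_{l\in L}\mathcal E_{\Gamma_{n,l}}(f)
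 \ge\frac1{2N^n}\sum_{l\in L}\sum_{|u|=n}
 \Bigl|\int(f_u-f_{u^l})\,d\mu\Bigr|^2
 \ge2\|\Delta_nf\|^2.
\]
Summing over $n$ yields $\mathcal E_\Gamma(f)\ge\|f\|^2$.

For the upper bound, let $|u|=n$. We have $\E_k(f_u)=(\E_{n+k}f)_u$ for
$k\ge0$, and $(\E_{n-1}f)_u=(\E_{n-1}f)_{u^l}$. Therefore
\[
 \Delta_k(f_u-f_{u^l})=(\Delta_{n+k}f)_u-(\Delta_{n+k}f)_{u^l}
 \qquad(k\ge0).
\]
Also, $N^{-n}\sum_{|u|=n}\|g_u\|^2=\|g\|^2$ for every $g\in L^2(\mu)$.
By \eqref{eq:energy}, Lemma~\ref{lem:smoothing} and Minkowski's inequality,
\[
 \mathcal E_{\Gamma_{n,l}}(f)^{1/2}
 \le\sqrt2\,C_0\sum_{k\ge0}\kappa^k\|\Delta_{n+k}f\|.
\]
Taking the $\ell^2$ norm in $n$ and summing over $l$, we obtain
\[
 \mathcal E_\Gamma(f)\le\Bigl(1+\frac{2pC_0^2}{(1-\kappa)^2}\Bigr)\|f\|^2.
 \qedhere
\]
\end{proof}

\section{The parity obstruction}\label{sec:obstruction}

In this section $M$ and the vectors $v_l$ may have arbitrary real entries.
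For $\alpha=(k,l)\in\mathcal I$, put $a_\alpha=M^kv_l$.

\subsection{A finite-dimensional necessary condition}

Let $J\subset\mathcal I$ be finite, and let $\mathcal H_J$ be the $L^2$
space of the uniform probability on $\{0,1\}^J$. For $x\in\{0,1\}^J$ and
$E\subset J$, put
\[
 b(x)=\sum_{\alpha\in J}x_\alpha a_\alpha,
 \qquad w_E(x)=\prod_{\alpha\in E}(-1)^{x_\alpha}.
\]
For $\alpha\in J$, let $\mathcal A_\alpha$ be the space of all
$h\in\mathcal H_J$ such that
\[
 h(x)=(-1)^mh(y)\qquad\text{whenever }b(x)-b(y)=ma_\alpha,\ m\in\Z.
\]
We denote the orthogonal projection onto $\mathcal A_\alpha$ by
$\Pi_\alpha$.

\begin{proposition}\label{prop:necessary}
Suppose that $\mu$ admits a frame measure $\Gamma$ with bounds $A$ and $C$.
Then, for every finite $J\subset\mathcal I$ and every nonempty
$E\subset J$,
\begin{equation}\label{eq:necessary}
 \sum_{\alpha\in E}\|\Pi_\alpha w_E\|^2\ge\frac AC.
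\end{equation}
\end{proposition}

\begin{proof}
Let $\T$ be the unit circle. For $\xi\in\R^d$, put
$z(\xi)=(\ee^{-2\pi i\langle\xi,a_\alpha\rangle})_{\alpha\in J}$, and let
$G$ be the closure of $z(\R^d)$ in $\T^J$. We write $\ind=z(0)$ and
$z^x=\prod_\alpha z_\alpha^{x_\alpha}$. For $h\in\mathcal H_J$, define
$\widetilde h(z)=2^{-\#J}\sum_xh(x)z^x$. In particular, for every
$F\subset J$,
\begin{equation}\label{eq:walsh}
 \widetilde w_F(z)=\prod_{\alpha\in F}\frac{1-z_\alpha}2
 \prod_{\alpha\in J\setminus F}\frac{1+z_\alpha}2.
\end{equation}

Let $n$ exceed the first coordinates of all elements of $J$, and put
$x^{(n)}=(\omega_{n-k,l})_{(k,l)\in J}$. Then $M^nX=b(x^{(n)})+Y_n$, where
$Y_n$ is independent of $x^{(n)}$. Given $h\in\mathcal H_J$,
Lemma~\ref{lem:coding} provides $f\in L^2(\mu)$ with $f(X)=h(x^{(n)})$
almost surely. It satisfies $\|f\|_{L^2(\mu)}=\|h\|$ and
\[
 \widehat{f\mu}(\lambda)
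 =\widetilde h\bigl(z((M^*)^{-n}\lambda)\bigr)\,\phi_n(\lambda),
 \qquad
 \phi_n(\lambda)=\E\,\ee^{-2\pi i\langle\lambda,M^{-n}Y_n\rangle}.
\]
Let $\Theta_n$ be the image of $|\phi_n|^2\,d\Gamma$ under
$\lambda\mapsto z((M^*)^{-n}\lambda)$. The frame inequalities become
\begin{equation}\label{eq:finite-frame}
 A\|h\|^2\le\int_G|\widetilde h|^2\,d\Theta_n\le C\|h\|^2
 \qquad(h\in\mathcal H_J).
\end{equation}
Taking $h$ to be the indicator of one point gives
$\Theta_n(G)\le2^{\#J}C$. Since $G$ is compact, a subsequence of
$(\Theta_n)$ converges weakly to a finite measure $\Theta$, which also
satisfies \eqref{eq:finite-frame}.

We next locate the support of $\Theta$. If $\psi$ is continuous on $G$ and
$\psi(\ind)=0$, then
\[
 \int_G\psi\,|\widetilde w_\varnothing|^2\,d\Theta_n
 =\int_{\R^d}\psi\bigl(z((M^*)^{-n}\lambda)\bigr)
 |\widehat\mu(\lambda)|^2\,d\Gamma(\lambda)\longrightarrow0
\]
by dominated convergence, because $\int|\widehat\mu|^2\,d\Gamma\le C$ and
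$(M^*)^{-n}\lambda\to0$. In view of \eqref{eq:walsh}, the measure $\Theta$
is therefore carried by
\[
 \{\ind\}\cup\bigcup_{\alpha\in J}G_\alpha,
 \qquad G_\alpha=\{z\in G:z_\alpha=-1\}.
\]
The function $\widetilde w_E$ vanishes at $\ind$, since
$E\ne\varnothing$. It also vanishes on $G_\alpha$ for $\alpha\notin E$.

Finally, suppose that $b(x)-b(y)=ma_\alpha$ with $m\in\Z$. The identity
$z^x=z_\alpha^mz^y$ holds on $z(\R^d)$, and hence on $G$. For
$z\in G_\alpha$, the function $x\mapsto\overline{z^x}$ thus belongs to
$\mathcal A_\alpha$. Since $\widetilde h(z)$ is the inner product of $h$
with this function, we have
$\widetilde h=\widetilde{\Pi_\alpha h}$ on $G_\alpha$. It follows that
\[
 A\le\int_G|\widetilde w_E|^2\,d\Theta
 \le\sum_{\alpha\in E}\int_{G_\alpha}
 \bigl|\widetilde{\Pi_\alpha w_E}\bigr|^2\,d\Theta
 \le C\sum_{\alpha\in E}\|\Pi_\alpha w_E\|^2.
 \qedhere
\]
\end{proof}

\subsection{Relations with disjoint supports}

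\begin{lemma}\label{lem:product}
Let $\alpha\in E\subset J$. Let $J_1,\ldots,J_R$ be pairwise disjoint
nonempty subsets of $J\setminus\{\alpha\}$. Suppose that, for each $r$,
there are signs $\eps_\gamma\in\{-1,1\}$ and an integer $m_r$ such that
\[
 \sum_{\gamma\in J_r}\eps_\gamma a_\gamma=m_ra_\alpha
 \qquad\text{and}\qquad m_r+\#(E\cap J_r)\text{ is odd}.
\]
Then $\|\Pi_\alpha w_E\|^2\le\prod_{r=1}^R(1-2^{1-\#J_r})$.
\end{lemma}

\begin{proof}
Let $x_r^+,x_r^-\in\{0,1\}^{J_r}$ be the indicators of the positive and the
negative signs, respectively, and put
\[
 W_r=\{h\in\mathcal H_{J_r}:h(x_r^+)=(-1)^{m_r}h(x_r^-)\}.
\]
Replacing $x_r^-$ by $x_r^+$ on $J_r$, while fixing the other coordinates,
adds $m_ra_\alpha$ to $b(x)$. With
$J_0=J\setminus(J_1\cup\cdots\cup J_R)$, we therefore have
\begin{equation}\label{eq:tensor}
 \mathcal A_\alpha\subset\mathcal H_{J_0}\otimes W_1\otimes\cdots\otimes W_R.
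\end{equation}
The points $x_r^+$ and $x_r^-$ differ in every coordinate. The parity
assumption thus gives
$w_{E\cap J_r}(x_r^+)=-(-1)^{m_r}w_{E\cap J_r}(x_r^-)$.
Hence the orthogonal projection of $w_{E\cap J_r}$ onto $W_r$ is obtained
by replacing these two values by zero. Its squared norm is
$1-2^{1-\#J_r}$. Since $w_E=\bigotimes_{r=0}^Rw_{E\cap J_r}$, the assertion
follows from \eqref{eq:tensor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that there is a frame measure with bounds $A$ and $C$. Take
$\alpha=(0,l)$, $E=\{\alpha\}$ and $J=E\cup J_1\cup\cdots\cup J_R$.
Proposition~\ref{prop:necessary} and Lemma~\ref{lem:product} give
\[
 \frac AC\le\prod_{r=1}^R\bigl(1-2^{1-\#J_r}\bigr).
\]
The product tends to zero as $R\to\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:units}]
Here $L$ has one element, so we identify $\mathcal I$ with
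$\{0,1,2,\ldots\}$ and write $a_k=\theta^k$. Let $\theta^j$ be a quadratic
unit. Its square has norm one, so $t=\theta^{2j}+\theta^{-2j}$ is an
integer. Put $m_k=\theta^{6jk}+\theta^{-6jk}$. Then $m_0=2$, the integer
$m_1=t^3-3t$ is even, and $m_{k+1}=m_1m_k-m_{k-1}$. Thus every $m_k$ is an
even integer.

For $R\ge2$, put
\[
 E=\{6j(3^R+3^i):1\le i\le R\},
 \qquad J=\{2s-s':s,s'\in E\}.
\]
The elements of $J$ are positive, and $E\subset J$. Fix $s\in E$. Since $E$
contains no three distinct terms in arithmetic progression, the $R-1$ pairs
$\{s',2s-s'\}$, $s'\in E\setminus\{s\}$, are pairwise disjoint, and each
meets $E$ in exactly one point. Moreover,
\[
 \theta^{s'}+\theta^{2s-s'}=m_k\theta^s,\qquad k=|s-s'|/(6j).
\]
Lemma~\ref{lem:product} gives $\|\Pi_sw_E\|^2\le2^{1-R}$. If a frame
measure existed, \eqref{eq:necessary} would imply $A/C\le R\,2^{1-R}$ for
every $R\ge2$, which is impossible.
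\end{proof}

\section{The reduction from the halting problem}\label{sec:reduction}

Fix a deterministic Turing machine $\mathfrak M$. By standard effective
modifications, we may assume that its tape cells are numbered
$1,2,\ldots$, that it starts on cell $1$ in a nonhalting state, that it
never moves off the left end, and that it can halt only on cell $1$.

\subsection{Computations as patterns}

Let $\mathcal C$ be the finite set of possible contents of a cell: a tape
symbol, together with the state if the head is present. Let $\square$
denote a blank cell without the head, and let $c_{\rm in}$ be the initial
content of cell $1$. A content is \emph{halting} if it includes a halting
state. We add a boundary mark $\diamond\notin\mathcal C$, which is treated
as a cell without the head. One step of the machine is then described by a
local rule
\[
 \Phi:(\mathcal C\cup\{\diamond\})\times\mathcal C\times
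 (\mathcal C\cup\{\diamond\})\longrightarrow\mathcal C,
\]
defined arbitrarily on triples that cannot occur before halting.
For a width $n\ge1$, define rows $c^t=(c_1^t,\ldots,c_n^t)$ by
\[
 c^0=(c_{\rm in},\square,\ldots,\square),\qquad
 c_i^{t+1}=\Phi(c_{i-1}^t,c_i^t,c_{i+1}^t),\qquad
 c_0^t=c_{n+1}^t=\diamond.
\]
These rows follow the computation as long as the head stays in the first
$n$ cells. If the head leaves these cells, it disappears permanently. Hence
$\mathfrak M$ halts if $c_1^t$ is halting for some $n$ and $t$. Conversely,
if $\mathfrak M$ halts at time $t_*\ge1$, then $c_1^{t_*}$ is halting for
all sufficiently large $n$.

Let $\Sigma$ be the set of all tuples $s=(c_-,c,c_+,e,\phi)$ in which
$(c_-,c,c_+)$ lies in the domain of $\Phi$, $e\in\{0,1\}$ is a
\emph{parity}, $\phi\in\{\text{first},\text{middle},\text{last}\}$ is a
\emph{flag}, and the following conditions hold.
\begin{enumerate}
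\item If $\phi=\text{first}$, then $c=c_{\rm in}$ when $c_-=\diamond$, and
$c=\square$ otherwise.
\item If $\phi=\text{last}$ and $c_-=\diamond$, then $c$ is halting.
\end{enumerate}
Put $\Sigma_0=\Sigma\cup\{0\}$. We define two sets
$\mathsf H,\mathsf V\subset\Sigma_0^2$, using primes for the entries of
$s'$. The pair $(s,s')$ belongs to $\mathsf H$ exactly in the following
cases:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item $s=s'$;
\item $s=0$, $s'\in\Sigma$ and $c_-'=\diamond$, or $s\in\Sigma$, $s'=0$ and
$c_+=\diamond$;
\item $s,s'\in\Sigma$, $(c,c_+)=(c_-',c')$, $e\ne e'$ and $\phi=\phi'$.
\end{enumerate}
It belongs to $\mathsf V$ exactly in the following cases:
\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3.2em]
\item $s=s'=0$;
\item $s=0$, $s'\in\Sigma$ and $\phi'=\text{first}$, or $s\in\Sigma$,
$s'=0$ and $\phi=\text{last}$;
\item $s,s'\in\Sigma$, $c'=\Phi(c_-,c,c_+)$, $e'=e$,
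$\phi\ne\text{last}$ and $\phi'\ne\text{first}$.
\end{enumerate}

For $k\ge0$, put
\[
 k^-=\Bigl\lfloor\frac{k-1}2\Bigr\rfloor,\qquad
 k^+=\Bigl\lfloor\frac k2\Bigr\rfloor.
\]
We call $k^-$ the \emph{parent} of $k$. Thus the children of $j\ge0$ are
$2j+1$ and $2j+2$. A \emph{pattern} is a nonzero finitely supported
sequence $(s_k)_{k\ge0}$ in $\Sigma_0$ such that, with the convention
$s_{-1}=0$,
\begin{equation}\label{eq:pattern}
 (s_{k-1},s_k)\in\mathsf H,\qquad(s_{k^-},s_k)\in\mathsf V
 \qquad(k\ge0).
\end{equation}

\begin{lemma}\label{lem:patterns}
If a pattern exists, then $\mathfrak M$ halts. If $\mathfrak M$ halts, then
there is an odd integer $W$ such that, for every sufficiently large $k_0$,
some pattern is supported in $[k_0,\infty)$ and has exactly $W$ nonzero
terms.
\end{lemma}

\begin{proof}
Let $(s_k)$ be a pattern. A \emph{run} is a maximal interval of indices on
which $s_k\ne0$. Its \emph{blocks} are its maximal subintervals of constant
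parity. By (H1) and (H3), the flag is constant on each run, and $s_k$ is
constant on each block. If a run has $n$ blocks, then (H2) and (H3) give a
row $(c_1,\ldots,c_n)$ such that the $i$-th block carries the triple
$(c_{i-1},c_i,c_{i+1})$, where $c_0=c_{n+1}=\diamond$. We say that the run
\emph{spells} this row.

Let $I=[j_1,j_2]$ be a run whose flag is not last. Its children form the
interval $I'=[2j_1+1,2j_2+2]$. Only (V3) can apply to them, so their
symbols are nonzero and are not flagged first. The two neighbours $2j_1$
and $2j_2+3$ of $I'$ have the parents $j_1-1$ and $j_2+1$, whose symbols are
zero. Their own symbols are therefore zero or flagged first. Since flags
are constant on runs, both are zero. Thus $I'$ is a run. Children inherit
the parity of their parent, so the blocks of $I'$ are the sets of children
of the blocks of $I$. By (V3), if $I$ spells $c^t$, then $I'$ spells
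$c^{t+1}$.

Let $k$ be the least index with $s_k\ne0$. Since $k^-<k$, the run
containing $k$ is flagged first. It therefore spells $c^0$ for some width
$n$. Pass repeatedly to the children. The left endpoints increase strictly
and the support is finite, so we reach a run that is flagged last. It
spells a row $c^t$ in which $c_1^t$ is halting. Hence $\mathfrak M$ halts.

Conversely, suppose that $\mathfrak M$ halts at time $t_*\ge1$. Choose an
odd width $n$ for which $c_1^{t_*}$ is halting, and let $k_0\ge n$. The
descendants of $[k_0,k_0+n-1]$ in generation $t$ form the interval
\[
 I_t=\bigl[2^t(k_0+1)-1,\ 2^t(k_0+n+1)-2\bigr].
\]
We have $\min I_{t+1}-\max I_t=2^t(k_0+1-n)+1\ge2$, so these intervals are
disjoint and not adjacent. For $1\le i\le n$ and $0\le t\le t_*$, give every
descendant of $k_0+i-1$ in generation $t$ the symbol
\[
 (c_{i-1}^t,\ c_i^t,\ c_{i+1}^t,\ i\bmod2,\ \phi_t),
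\]
where $\phi_0=\text{first}$, $\phi_{t_*}=\text{last}$, and
$\phi_t=\text{middle}$ otherwise. Give all other indices the symbol $0$.
Adjacent indices within $I_t$ satisfy (H1) or (H3), and the two ends of
$I_t$ satisfy (H2). The indices in $I_0$ have parents smaller than $k_0$,
so they satisfy (V2), as do the children of $I_{t_*}$. The indices in
$I_1,\ldots,I_{t_*}$ satisfy (V3). All remaining pairs in
\eqref{eq:pattern} equal $(0,0)$. We obtain a pattern with
$W=n(2^{t_*+1}-1)$ nonzero terms.
\end{proof}

\subsection{Patterns as polynomial relations}

A \emph{tile} is a triple $(s',s'',s)\in\Sigma_0^3$, other than
$\mathbf0=(0,0,0)$, such that $(s',s'')\in\mathsf H$ and
$(s',s)\in\mathsf V$. Let $\mathcal T$ be the set of tiles; it is finite
and nonempty. We have $(k^-,k^+)=(j-1,j)$ for $k=2j$, and
$(k^-,k^+)=(j,j)$ for $k=2j+1$. Hence \eqref{eq:pattern} is equivalent to
\begin{equation}\label{eq:tiles}
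 (s_{k^-},s_{k^+},s_k)\in\mathcal T\cup\{\mathbf0\}\qquad(k\ge0).
\end{equation}

Put $\mathcal R=\{-1,1\}^{\mathcal T}$, and let $L$ be the disjoint union
of $\{*\}$, $\mathcal T$ and $\mathcal R$. Introduce independent
indeterminates
\[
 \beta,\qquad\xi_s\quad(s\in\Sigma),\qquad
 \eta_\rho,\ \zeta_\rho\quad(\rho\in\mathcal R),
\]
and set $\xi_0=0$. For $\tau=(s',s'',s)\in\mathcal T\cup\{\mathbf0\}$, put
\[
 g_\tau=\bigl(\xi_{s'}+\beta\xi_{s''},\ (1+\beta+\beta^2+\beta^3)\xi_s\bigr).
\]
The reason for this choice is the identity
\begin{equation}\label{eq:speeds}
 \sum_{k\ge0}(\xi_{s_{k^-}}+\beta\xi_{s_{k^+}})\beta^{2k}
 =\beta\sum_{k\ge0}(1+\beta+\beta^2+\beta^3)\xi_{s_k}\beta^{4k},
\end{equation}
valid for every finitely supported sequence in $\Sigma_0$ with $s_{-1}=0$.
Indeed, the term $s_j$ contributes
$\xi_{s_j}(\beta^{4j+1}+\cdots+\beta^{4j+4})$ to each side.

We define pairs of polynomials $v_l=(P_l,Q_l)$, $l\in L$, by
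\[
 v_*=(4\beta,4),\qquad
 v_\rho=(\eta_\rho,\zeta_\rho)\quad(\rho\in\mathcal R),\qquad
 v_\tau=g_\tau-\sum_{\rho\in\mathcal R}\rho_\tau v_\rho
 \quad(\tau\in\mathcal T).
\]
For $x\in\Z^L$, we then have
\begin{equation}\label{eq:level}
 \sum_{l\in L}x_lv_l
 =x_*v_*+\sum_{\tau\in\mathcal T}x_\tau g_\tau
 +\sum_{\rho\in\mathcal R}\psi_\rho(x)v_\rho,
 \qquad
 \psi_\rho(x)=x_\rho-\sum_{\tau\in\mathcal T}\rho_\tau x_\tau.
\end{equation}
The vectors $v_\rho$ have two purposes. They allow at most one tile at each
level of a relation, and they exclude relations along every generator other
than $v_*$.

\begin{lemma}\label{lem:one-tile}
Let $x\in\Z^L$, and suppose that $|x_\rho|\le1$ for all but at most one
$\rho\in\mathcal R$.
\begin{enumerate}
\item If $\psi_\rho(x)=0$ for every $\rho$, then
$\sum_{\tau\in\mathcal T}|x_\tau|\le1$.
\item If $\sum_{l\in L}x_lv_l=0$, then $x=0$.
\end{enumerate}
\end{lemma}

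\begin{proof}
For (i), choose $\rho$ with $\rho_\tau x_\tau=|x_\tau|$ for every $\tau$.
Then $\sum_\tau|x_\tau|=x_\rho=-x_{-\rho}$, and at least one of $|x_\rho|$
and $|x_{-\rho}|$ is at most one.

For (ii), comparing coefficients in \eqref{eq:level} gives $x_*=0$,
$\sum_\tau x_\tau g_\tau=0$, and $\psi_\rho(x)=0$ for every $\rho$. By (i),
at most one $x_\tau$ is nonzero. Since $g_\tau\ne0$ for every tile, all
$x_\tau$ vanish. Hence $x_\rho=\psi_\rho(x)=0$ as well.
\end{proof}

For a finitely supported integer array $\eps$ on $\mathcal I$, write
$\eps_k=(\eps_{k,i})_{i\in L}$ and
\[
 P^\eps=\sum_{k\ge0}\beta^{2k}\sum_{i\in L}\eps_{k,i}P_i,
 \qquad
 Q^\eps=\sum_{k\ge0}\beta^{4k}\sum_{i\in L}\eps_{k,i}Q_i.
\]
Thus $(P^\eps,Q^\eps)$ is the sum in \eqref{eq:relation} for the matrix
$\diag(\beta^2,\beta^4)$.

\begin{proposition}\label{prop:formal}
Let $l\in L$, and let $\eps\in\{-1,0,1\}^{\mathcal I}$ be nonzero and
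finitely supported, with $\eps_{0,l}=0$. Suppose that
\begin{equation}\label{eq:parallel}
 Q_lP^\eps=P_lQ^\eps
\end{equation}
as polynomials. Then $l=*$, and a pattern exists.
\end{proposition}

\begin{proof}
Suppose first that $l\ne*$. There are $\rho\in\mathcal R$ and
$c\in\{-1,1\}$ such that
\[
 \frac{\partial P_l}{\partial\eta_\rho}
 =\frac{\partial Q_l}{\partial\zeta_\rho}=c.
\]
Indeed, we take $\rho=l$ if $l\in\mathcal R$, and any $\rho$ if
$l\in\mathcal T$. Put $\gamma(t)=c\sum_k\psi_\rho(\eps_k)t^k$. No first
coordinate contains $\zeta_\rho$, and no second coordinate contains
$\eta_\rho$. Differentiating \eqref{eq:parallel} with respect to
$\zeta_\rho$ and with respect to $\eta_\rho$, and using \eqref{eq:level},
we obtain
\[
 P^\eps=\gamma(\beta^4)P_l,\qquad Q^\eps=\gamma(\beta^2)Q_l.
\]
Substitution in \eqref{eq:parallel} gives
$\gamma(\beta^4)=\gamma(\beta^2)$. Hence $\gamma$ is a constant integer.

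Let $\eps'$ be obtained from $\eps$ by replacing the zero entry
$\eps_{0,l}$ by $-\gamma$. Then $P^{\eps'}=Q^{\eps'}=0$. Every $P_i$ has
degree less than $2$ in $\beta$, and every $Q_i$ has degree less than $4$
in $\beta$. Different levels $k$ therefore cannot cancel, and
$\sum_i\eps'_{k,i}v_i=0$ for every $k$. At most one entry of $\eps'$ lies
outside $\{-1,0,1\}$, so Lemma~\ref{lem:one-tile}(ii) gives $\eps'=0$. This
contradicts $\eps\ne0$.

Thus $l=*$, and \eqref{eq:parallel} reads $P^\eps=\beta Q^\eps$. Setting
all indeterminates other than $\beta$ equal to zero gives
$\sum_k\eps_{k,*}\beta^{2k}=\sum_k\eps_{k,*}\beta^{4k}$. Since
$\eps_{0,*}=0$, a comparison of degrees shows that every $\eps_{k,*}$
vanishes. The coefficient of $\eta_\rho$ gives $\psi_\rho(\eps_k)=0$ for all
$\rho$ and $k$. By Lemma~\ref{lem:one-tile}(i) and \eqref{eq:level},
\[
 \sum_{i\in L}\eps_{k,i}v_i=c_kg_{\tau_k},
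 \qquad c_k\in\{-1,1\},\quad
 \tau_k=(s_k',s_k'',s_k)\in\mathcal T\cup\{\mathbf0\},
\]
where $\tau_k=\mathbf0$ exactly when $\eps_k=0$. The equation
$P^\eps=\beta Q^\eps$ becomes
\[
 \sum_{k\ge0}c_k(\xi_{s_k'}+\beta\xi_{s_k''})\beta^{2k}
 =\sum_{j\ge0}c_j\xi_{s_j}(\beta^{4j+1}+\cdots+\beta^{4j+4}).
\]
Put $s_{-1}=0$. The coefficients of $\beta^{2k}$ and $\beta^{2k+1}$ give
$\xi_{s_k'}=\pm\xi_{s_{k^-}}$ and $\xi_{s_k''}=\pm\xi_{s_{k^+}}$. Therefore
$s_k'=s_{k^-}$ and $s_k''=s_{k^+}$, so the finitely supported sequence
$(s_k)$ satisfies \eqref{eq:tiles}. If it were identically zero, then every
$\tau_k$ would be $\mathbf0$, and $\eps$ would vanish. Hence $(s_k)$ is a
pattern.
\end{proof}

\subsection{Integer digits}

We now replace the indeterminates by integers, using Kronecker's
substitution. List the indeterminates other than $\beta$ as
$t_0,\ldots,t_{r-1}$. Let $B\ge8$ be the sum of the absolute values of all
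coefficients of all the polynomials $P_l$ and $Q_l$. Let $z$ be the least
power of $9$ exceeding $B^2$, and substitute
\begin{equation}\label{eq:substitution}
 t_j=z^{3^j}\quad(0\le j<r),\qquad\beta=z^{3^r}.
\end{equation}

\begin{lemma}\label{lem:substitution}
Let $F$ be an integer polynomial of degree at most two in each $t_j$ and of
any degree in $\beta$, with coefficients of absolute value at most $B^2$.
If $F$ vanishes at \eqref{eq:substitution}, then $F=0$.
\end{lemma}

\begin{proof}
By uniqueness of ternary expansions, distinct monomials of $F$ become
distinct powers of $z$. If $F\ne0$, the nonzero coefficient of the lowest
of these powers must be divisible by $z$. This is impossible, since
$z>B^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the substitution \eqref{eq:substitution}, each $v_l$ is a vector in
$\Z^2$. Put $q=\beta^2$ and $M=\diag(q,q^2)$. By
Lemmas~\ref{lem:substitution} and~\ref{lem:one-tile}(ii), the subset sums
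of $(v_l)_{l\in L}$ are distinct. Let $\mathscr D$ be the resulting binary
digit set. Every step of this construction is computable from
$\mathfrak M$.

Each monomial of $P_l$ has value at most $\beta^2/z$, and each monomial of
$Q_l$ has value at most $\beta^4/z$. Since $B/z\le1/8$,
\[
 \sum_{l\in L}|P_l|\le\frac q8,\qquad
 \sum_{l\in L}|Q_l|\le\frac{q^2}8.
\]
Summing the geometric series gives $K-K\subset[-1/4,1/4]^2$. Thus
$(K-K)\cap\Z^2=\{0\}$, and the system is strongly separated. The same
bounds show that an integer translate of $\mathscr D$ lies in
$\{0,\ldots,q-1\}\times\{0,\ldots,q^2-1\}$. The algorithm outputs this
translate, and it suffices to prove the equivalences for $\mathscr D$
itself. Conditions (i) and (ii) are equivalent by
Lemma~\ref{lem:discretization}.

Assume that $\mathfrak M$ never halts, and suppose that $\eps$ is a
relation along some $v_l$. Then the polynomial
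$F=Q_lP^\eps-P_lQ^\eps$ vanishes at \eqref{eq:substitution}. For a given
monomial of $P^\eps$, each monomial of each $P_i$ contributes at no more
than one level $k$. Hence the coefficients of $P^\eps$ have absolute value
at most $B$, however large the support of $\eps$ may be. The same holds for
$Q^\eps$. It follows that the coefficients of $F$ have absolute value at
most $B^2$, and Lemma~\ref{lem:substitution} gives $F=0$. By
Proposition~\ref{prop:formal} and Lemma~\ref{lem:patterns}, the machine
halts, a contradiction. Thus there is no relation, and
Theorem~\ref{thm:existence} gives (i).

Assume now that $\mathfrak M$ halts. Take a pattern $(s_k)$ from
Lemma~\ref{lem:patterns}, with $W$ nonzero terms and support in
$[k_0,\infty)$. Put $\tau_k=(s_{k^-},s_{k^+},s_k)$. Whenever
$\tau_k\ne\mathbf0$, set
\[
 \eps_{k,\tau_k}=1,\qquad
 \eps_{k,\rho}=\rho_{\tau_k}\quad(\rho\in\mathcal R),
\]
and let all other entries of $\eps$ be zero. By \eqref{eq:level}, we have
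$\sum_i\eps_{k,i}v_i=g_{\tau_k}$ for every $k$. Thus \eqref{eq:speeds}
gives $P^\eps=\beta Q^\eps$, that is,
\[
 \sum_{(k,i)\in\mathcal I}\eps_{k,i}M^kv_i=mv_*,
 \qquad
 m=\frac{1+\beta+\beta^2+\beta^3}4\sum_{k\ge0}\xi_{s_k}\beta^{4k}.
\]
Since $\beta\equiv1\pmod8$, the first factor of $m$ is an odd integer. The
second factor is a sum of $W$ odd integers, and $W$ is odd. Hence $\eps$ is
an odd relation along $v_*$.

If $\tau_k\ne\mathbf0$, then $k\in\{j,2j,2j+1,2j+2\}$ for some $j$ with
$s_j\ne0$. The support of $\eps$ therefore has at most $4W\#L$ elements,
all at levels $k\ge k_0$. Choosing $k_0$ successively larger, we obtain
infinitely many odd relations along $v_*$ whose supports are pairwise
disjoint and of bounded size. By Theorem~\ref{thm:obstruction}, condition
(ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
The machines that never halt on a blank tape do not form a recursively
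enumerable set. Theorem~\ref{thm:main} therefore gives the first assertion
for $d=2$. For $d>2$, replace $M$ by $M\oplus2I_{d-2}$ and $\mathscr D$ by
$\mathscr D\times\{0\}$. The new measure is $\mu\otimes\delta_0$. A frame
measure $\Gamma$ for $\mu$ gives the frame measure $\Gamma\otimes\delta_0$
for $\mu\otimes\delta_0$. Conversely, the projection to $\R^2$ of a frame
measure for $\mu\otimes\delta_0$ is a frame measure for $\mu$. By
Lemma~\ref{lem:discretization}, the first assertion follows in every
dimension.

For the last assertion, apply Theorem~\ref{thm:main} to a machine that
searches for a contradiction in ZFC. The proof of the theorem takes place
in ZFC. Hence ZFC proves that the resulting measure admits a Fourier frame
if and only if ZFC is consistent. The assertion follows from G\"odel's
second incompleteness theorem.
\end{proof}

\section{Nonspectrality and examples}\label{sec:examples}

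\subsection{Matrices of odd determinant}

The frames in Theorem~\ref{thm:main} cannot be replaced by orthonormal
bases. To show this, we pass from a spectrum of $\mu$ to a spectrum of a
finite convolution factor by selecting residue classes; compare \cite{AW}.
We then use the connection between spectra and cube tilings familiar from
\cite{IP,LRW}. We need Perron's theorem \cite{Perron} that, for $n\le6$,
every tiling of $\R^n$ by translates of the unit cube contains two cubes
that share a complete $(n-1)$-dimensional face.

\begin{proposition}\label{prop:nonspectral}
Let $M$ be an expanding integer $2\times2$ matrix with odd determinant, and
let $\mathscr D\subset\R^2$ be a binary digit set. Then
$\mu_{M,\mathscr D}$ is not spectral.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ is a spectrum. For $\alpha=(j,l)$ with $j\ge1$, put
$t_\alpha(\lambda)=\langle\lambda,M^{-j}v_l\rangle$. Then
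$|\widehat\mu(\lambda)|=\prod_\alpha|\cos\pi t_\alpha(\lambda)|$, and this
product vanishes only if one of its factors does. Hence, for distinct
$\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{eq:half}
 t_\alpha(\lambda)-t_\alpha(\lambda')\in\tfrac12+\Z
 \qquad\text{for some }\alpha.
\end{equation}
Fix $l\in L$, and put $F=\{(j,l):1\le j\le4\}$. By Lemma~\ref{lem:coding},
the sixteen functions $\prod_{\alpha\in E}(-1)^{\omega_\alpha}$,
$E\subset F$, define unit vectors of $L^2(\mu)$. The squared modulus of the
inner product of such a vector with $e_\lambda$ is
\[
 \prod_{\alpha\in E}\sin^2\pi t_\alpha(\lambda)
 \prod_{\alpha\notin E}\cos^2\pi t_\alpha(\lambda).
\]
Summing Parseval's identity over $E\subset F$ gives
\begin{equation}\label{eq:sixteen}
 \sum_{\lambda\in\Lambda}\prod_{\alpha\notin F}\cos^2\pi t_\alpha(\lambda)=16.
\end{equation}

For each $\alpha\notin F$, consider the countably many pairs
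$\{t,t+\frac12\}\subset\R/\Z$ that meet $t_\alpha(\Lambda)$ modulo one.
Select one element from each pair, taking $t$ with probability
$\cos^2\pi t$. Make all selections independently. Let $\Lambda'$ consist of
those $\lambda\in\Lambda$ for which $t_\alpha(\lambda)$ is selected for
every $\alpha\notin F$. By \eqref{eq:sixteen}, the expected cardinality of
$\Lambda'$ is $16$. For some outcome, $\Lambda'$ therefore contains sixteen
points. For any two of them, \eqref{eq:half} can hold only with
$\alpha\in F$.

Thus any two of the sixteen vectors
$(2t_\alpha(\lambda))_{\alpha\in F}\in\R^4$ differ by an odd integer in
some coordinate. The unit cubes centred at these vectors and at their
translates by $2\Z^4$ have disjoint interiors and form a periodic packing of
density one. Hence they tile $\R^4$. By Perron's theorem, there are
$\lambda,\lambda'\in\Lambda$ such that the numbers
\[
 n_j=2\langle\lambda-\lambda',M^{-j}v_l\rangle\qquad(1\le j\le4)
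\]
are integers and exactly one of them is odd. On the other hand, the
Cayley--Hamilton theorem gives
\[
 n_j-(\tr M)\,n_{j+1}+(\det M)\,n_{j+2}=0\qquad(j=1,2).
\]
Since $\det M$ is odd, the first equation fails modulo two if the odd
number is $n_1$ or $n_3$. The second fails if it is $n_2$ or $n_4$. This is
a contradiction.
\end{proof}

\subsection{Two digits}

All three possible behaviours already occur for diagonal matrices and two
digits.

\begin{example}\label{ex:diagonal}
Let $2\le a\le b$ be integers, and take
\[
 M=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
 \mathscr D=\{(0,0),(1,1)\}.
\]
The coordinate projections of $\mu$ are $\mu_{a,\{0,1\}}$ and
$\mu_{b,\{0,1\}}$, and each coordinate determines the coding almost surely.

If $ab$ is even, then one of the two projections is spectral by \cite{JP}.
Placing its spectrum on the corresponding axis gives a spectrum of $\mu$.

If $a=b$ is odd, then $M^k(1,1)=a^k(1,1)$ is an odd relation for every
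$k\ge1$. By Theorem~\ref{thm:obstruction}, $\mu$ admits no frame measure.

Suppose finally that $a<b$ are both odd. Then $K\subset[0,1/2]^2$. A
relation along $(1,1)$ would give $\sum_{k\ge1}\eps_k(b^k-a^k)=0$. This is
impossible, because $b^{k+1}-a^{k+1}\ge b\,(b^k-a^k)$, so that the last
nonzero term dominates the sum. By Theorem~\ref{thm:existence}, $\mu$
admits a Fourier frame. By Proposition~\ref{prop:nonspectral}, it is not
spectral. Neither coordinate projection admits a frame measure, by
Theorem~\ref{thm:obstruction}.
\end{example}

\begin{example}\label{ex:even}
Let $M=4$ and $\mathscr D=\{0,1\}$. Every power $4^k$, $k\ge1$, is a
relation with a single term, and all these relations are even. The measure
is spectral by \cite{JP}. Hence the parity assumption in
Theorem~\ref{thm:obstruction} cannot be omitted, and the absence of
relations in Theorem~\ref{thm:existence} is not a necessary condition in
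general.
\end{example}

\subsection{The scope of the reduction}

The reduction depends on the two different expansion rates of $M$. It says
nothing about scalar matrices or about integer systems on the line. By
Proposition~\ref{prop:nonspectral}, it also leaves open whether spectrality
of integral self-affine measures is decidable. Finally,
Corollary~\ref{cor:undecidable} excludes a complete system of finite
certificates for the existence of a Fourier frame. We do not know whether
nonexistence can always be certified by a finite computation.

\end{document}
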